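\documentclass[leqno,12pt]{article}
\title{Parallelepipeds Without Regular\\ Unimodular Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amsfonts}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{Main}{Main Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}
\maketitle

\begin{abstract}
Three-dimensional lattice parallelepipeds are constructed that have unimodular triangulations but no regular one. The least possible volume is shown to be $7$, and the lattice widths that occur are exactly the integers exceeding $2$.
\end{abstract}

\section{Introduction}\label{s1}

Our purpose is to decide whether every lattice parallelepiped
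\begin{equation}\label{1.1}
\Pi=\{xA+yB+zC:\ 0\le x,y,z\le1\}
\end{equation}
has a regular unimodular triangulation. Here $A,B,C\in\Z^3$ are linearly independent. The volume of $\Pi$ is $|\det(A,B,C)|$, and its width is
\begin{equation}\label{1.2}
\min_h\ \bigl(|h(A)|+|h(B)|+|h(C)|\bigr),
\end{equation}
where $h$ runs over the nonzero linear forms with integer coefficients.

We write $\Vol$ for six times the ordinary volume. A face-to-face triangulation is \emph{unimodular} if it consists of lattice tetrahedra with $\Vol=1$. Now assign a real height $\omega(p)$ to each lattice point $p$ of a lattice polytope. For each affine function $\ell$ with $\ell\le\omega$ at all these points, form the convex hull of the points where $\ell=\omega$. These sets are the faces of a subdivision, and the subdivisions that arise in this way are called \emph{regular}. Regular unimodular triangulations are the ones that yield squarefree initial ideals and projective crepant resolutions \cite[Sec.~1.2]{HPPS}.

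Parallelepipeds are natural candidates for such triangulations, because they have the integer decomposition property: every lattice point of $n\Pi$ is a sum of $n$ lattice points of $\Pi$. Codenotti and Santos \cite[Th.~1.2]{CS} went further and proved that $\Pi$ is always a union of unimodular tetrahedra. They asked whether it always has a unimodular triangulation \cite[Question~1.4]{CS}. We settle the regular form of their question in the negative. The form without regularity is not decided here.

For integers $a,b,c\ge2$, let $\Pi(a,b,c)$ be the parallelepiped \eqref{1.1} with
\begin{equation}\label{1.3}
A=(a,-1,0),\qquad B=(0,b,-1),\qquad C=(-1,0,c).
\end{equation}

\begin{Main}
Every three-dimensional lattice parallelepiped of width at most $2$, and in particular every one of volume at most $6$, has a regular unimodular triangulation.

If $a,b,c\ge3$, or if $a=b=c=2$, then $\Pi(a,b,c)$ has a unimodular triangulation but no regular unimodular triangulation. These examples realize the volume $7$, every width $\ge3$, and a set of volumes of density one.
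\end{Main}

The first lattice polytope with a unimodular triangulation but no regular one was the nine-dimensional example of Ohsugi and Hibi \cite{OH} (see also \cite{FZ}). A lattice tetrahedron with this property appears in the recent preprint \cite{Crep}. Kantor and Sarkaria \cite{KS} found $3$-polytopes that are covered by unimodular tetrahedra but have no unimodular triangulation. None of these is a parallelepiped.

In section~\ref{s2}, we study the tetrahedra that surround an edge. Section~\ref{s3} disposes of small widths. The obstruction to regularity is given in section~\ref{s4}, and the smallest example is treated in section~\ref{s5}. In section~\ref{s6}, we construct the unimodular triangulations. Section~\ref{s7} draws the algebraic consequence, and the last section lists what remains open.

\section{General Principles}\label{s2}

A lattice triangulation is \emph{full} if every lattice point of the polytope is a vertex. Unimodular triangulations are full, and in the plane the converse holds. We require two standard facts.

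First, to \emph{pull} a lattice point $w$ is to replace each face containing $w$ by the pyramids with apex $w$ over its faces not containing $w$. Pulling preserves regularity, and pulling all lattice points in turn produces a full triangulation \cite[Sec.~2.1]{HPPS}. Thus every regular subdivision has a regular full refinement.

Second, let $\psi$ be a convex piecewise affine function whose domains of linearity are lattice polytopes. For small $\varepsilon>0$, the heights $\psi+\varepsilon\omega$ induce the subdivision in which each of these domains is subdivided according to $\omega$ \cite[Sec.~2.3]{DRS}.

The results of this section concern an edge lying at distance one from a lattice plane. Lattice paths beneath such an edge were used by Kantor and Sarkaria \cite{KS} and by Santos and Ziegler \cite{SZ} to triangulate dilated tetrahedra. Lemmas~\ref{l1} and~\ref{l3} are versions of that idea. Lemma~\ref{l1} is also a case of the familiar fact that a unimodular subdivision of a cone must use its whole Hilbert basis.

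\begin{lemma}\label{l1}
Let $P$ be a lattice $3$-polytope, and let $E=[u,v]$ be an edge whose only lattice points are $u$ and $v$. Let $h$ be an affine function with integer coefficients that is zero on $E$ and positive on the rest of $P$. Suppose that $p$ is a lattice point of $P$ with $h(p)=1$, and that the line through $p$ parallel to $E$ contains no other lattice point of $P$. Then $\conv(u,v,p)$ is a face of every unimodular triangulation of $P$.
\end{lemma}

\begin{proof}
Let $\mu$ be the midpoint of $E$. Some tetrahedron $S$ of the triangulation contains $\mu+\varepsilon(p-\mu)$ for arbitrarily small $\varepsilon>0$, and hence contains $\mu$. The face of $S$ on which $h=0$ has lattice vertices and contains $\mu$, so it is $E$. Thus $S=\conv(u,v,r,s)$ with $h(r),h(s)\ge1$.

Since $S$ is unimodular, the barycentric coordinates of $p$ with respect to $S$ are integers. Let $\lambda_r,\lambda_s$ be those belonging to $r,s$. The corresponding coordinates of $\mu+\varepsilon(p-\mu)$ are $\varepsilon\lambda_r,\varepsilon\lambda_s$, so $\lambda_r,\lambda_s\ge0$. Also
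$$
1=h(p)=\lambda_rh(r)+\lambda_sh(s).
$$
We may therefore assume that $\lambda_r=1$ and $\lambda_s=0$. Then $p-r$ is a multiple of $v-u$, and the hypothesis gives $p=r$.
\end{proof}

\begin{theorem}\label{t2}
With $P$, $E$ and $h$ as in Lemma~\ref{l1}, let
\begin{equation}\label{2.1}
p_k=p_0+kd+t_k(v-u)\qquad(0\le k\le M)
\end{equation}
be distinct lattice points of $P$ with $h=1$, where $d$ is a vector and the $t_k$ are real. Suppose that $p_1,\ldots,p_{M-1}$ satisfy the hypothesis of Lemma~\ref{l1}. If $\omega$ induces a unimodular triangulation of $P$, then the sequence
$$
f(k)=\omega(p_k)-t_k\bigl(\omega(v)-\omega(u)\bigr)
$$
satisfies
\begin{equation}\label{2.2}
f(k-1)-2f(k)+f(k+1)>0\qquad(0<k<M).
\end{equation}
\end{theorem}

\begin{proof}
Fix $k$. By Lemma~\ref{l1}, there is an affine function $\ell\le\omega$ that agrees with $\omega$ at $u,v,p_k$ and at no other lattice point of $P$. Hence
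$$
f(n)\ \ge\ \ell(p_n)-t_n\bigl(\ell(v)-\ell(u)\bigr)=\ell(p_0+nd),
$$
with equality for $n=k$ and strict inequality for $n=k\pm1$. The right side is affine in $n$, and \eqref{2.2} follows.
\end{proof}

In the opposite direction we have the following construction.

\begin{lemma}\label{l3}
Let a lattice polygon $Q$ and a lattice segment $E$ lie in adjacent parallel lattice planes. Let $\kappa$ be an affine function on the plane of $Q$ that maps its lattice points onto $\Z$ and is constant in the direction of $E$. Suppose that the values of $\kappa$ at the lattice points of $Q$ form a set of consecutive integers. Subdivide $\conv(Q\cup E)$ by the heights $\kappa^2$ on $Q$ and $0$ on $E$. Then every full triangulation refining this subdivision is unimodular.
\end{lemma}

\begin{proof}
A tetrahedron with three vertices in $Q$ is a pyramid of height one over a unimodular triangle, so it has $\Vol=1$.

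Any other tetrahedron is spanned by a primitive segment of $E$ and a segment $[p,q]$ in $Q$, and it has $\Vol=|\kappa(p)-\kappa(q)|$. Let $\ell$ be the affine function of the cell containing it. Then $\ell$ is constant along $E$, so on the plane of $Q$ it is an affine function of $\kappa$. An affine function that lies below $\kappa^2$ on a set of consecutive integers agrees with $\kappa^2$ at no more than two of them, and two such values are consecutive. Thus $|\kappa(p)-\kappa(q)|\le1$.
\end{proof}

\section{Width at Most Two}\label{s3}

\begin{theorem}\label{t4}
A three-dimensional lattice parallelepiped of width at most $2$ has a regular unimodular triangulation.
\end{theorem}

\begin{proof}
Let $h$ attain the minimum in \eqref{1.2}; then $h$ maps $\Z^3$ onto $\Z$. Changing the sign of a generator only translates $\Pi$. So after reordering, $(h(A),h(B),h(C))$ is $(1,1,0)$, $(0,0,1)$ or $(0,0,2)$.

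In the first case, the sections of $\Pi$ at $h=0,1,2$ are
$$
E=[0,C],\qquad Q=[A,B]+E,\qquad E'=A+B+E,
$$
and $\Pi$ is the union of $\conv(Q\cup E)$ and $\conv(Q\cup E')$. Choose $\kappa$ as in Lemma~\ref{l3}. A line on which $\kappa$ is an integer either misses $Q$ or meets it in a translate of $E$, which then contains a lattice point. So the values of $\kappa$ are consecutive. Put $\omega=\kappa^2$ on $Q$ and $\omega=0$ on $E\cup E'$. For small $\varepsilon>0$, the heights $|h-1|+\varepsilon\omega$ induce the subdivision of Lemma~\ref{l3} on each half. Any regular full refinement is therefore unimodular.

In the other two cases, take a regular unimodular triangulation of the base $[0,A]+[0,B]$. Extend its convex function so that it is constant in the direction of $C$. This gives a regular subdivision of $\Pi$ into prisms $\tau+[0,C]$, one for each triangle $\tau$.

If $h(C)=1$, each prism has $\Vol=3$. A triangulation of a triangular prism has at least three tetrahedra, so any regular full refinement is unimodular. If $h(C)=2$ and $C/2\in\Z^3$, we add $|h-1|$ to the convex function and argue in the same way.

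Suppose finally that $h(C)=2$ and $C/2\notin\Z^3$. Let $L$ be the lattice in the plane $h=0$. The lattice points with $h=1$, translated by $-C/2$, form a nonzero class of $\frac12L/L$. A unimodular triangle contains exactly one point of each such class, namely the midpoint of one of its edges. Thus each prism contains exactly one lattice point besides its vertices, and this is the center of one of its three parallelogram faces. Pull all these centers. Each prism is then divided into pyramids over two triangles and two parallelograms. In a regular full refinement it contains at least six tetrahedra. Since the prism has $\Vol=6$, they are all unimodular.
\end{proof}

\begin{corollary}\label{c5}
A three-dimensional lattice parallelepiped of volume at most $6$ has width at most $2$, and so has a regular unimodular triangulation.
\end{corollary}

\begin{proof}
The vectors $(h(A),h(B),h(C))$ form a sublattice of $\Z^3$ whose index is the volume. Hence two of the seven vectors $0,\pm e_1,\pm e_2,\pm e_3$ are congruent modulo this sublattice. Their difference shows that \eqref{1.2} is at most $2$.
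\end{proof}

\section{The Parallelepipeds $\Pi(a,b,c)$}\label{s4}

From now on $A,B,C$ are given by \eqref{1.3}, and points are written $(i,j,l)$. The volume of $\Pi=\Pi(a,b,c)$ is
$$
N=abc-1.
$$
The definition is unchanged by the simultaneous cyclic substitution
\begin{equation}\label{4.1}
(i,j,l)\to(j,l,i),\quad(a,b,c)\to(b,c,a),\quad(A,B,C)\to(B,C,A).
\end{equation}
In addition, $\Pi$ is preserved by the central symmetry
\begin{equation}\label{4.2}
\iota(w)=A+B+C-w.
\end{equation}
We shall need the box
$$
K=[0,a-1]\times[0,b-1]\times[0,c-1].
$$
Two of its corners, $0$ and $A+B+C=(a-1,b-1,c-1)$, are vertices of $\Pi$. We call them the \emph{poles}. The six \emph{outer} vertices of $\Pi$ are $A,B,C$ and
\begin{equation}\label{4.3}
\begin{gathered}
A+B=(a,b-1,-1),\qquad B+C=(-1,b,c-1),\\
C+A=(a-1,-1,c).
\end{gathered}
\end{equation}

\begin{lemma}\label{l6}
The lattice points of $\Pi$ are those of $K$ together with the six outer vertices. All of them except the eight vertices of $\Pi$ are interior to $\Pi$.
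\end{lemma}

\begin{proof}
Direct calculation gives
\begin{equation}\label{4.4}
(i,j,l)=\frac{j+bl+bci}{N}A+\frac{l+ci+caj}{N}B+\frac{i+aj+abl}{N}C.
\end{equation}
On $K$, each numerator lies between $0$ and $N$, and these bounds are attained only at the poles. So the other $N-1$ lattice points of $K$ are interior to $\Pi$. Together with $0$, they represent all $N$ classes of $\Z^3$ modulo $\Z A+\Z B+\Z C$. An interior point is the only point of $\Pi$ in its class, while the points of $\Pi$ in the class of $0$ are the vertices.
\end{proof}

\begin{lemma}\label{l7}
Suppose that $\omega$ induces a unimodular triangulation of $\Pi$. For $0\le i<a$ and $0\le j<b$, put
\begin{equation}\label{4.5}
f(i+aj)=\omega(i,j,0)+j\bigl(\omega(A+B)-\omega(B)\bigr).
\end{equation}
Then \eqref{2.2} holds for $0<k<ab-1$.
\end{lemma}

\begin{proof}
By \eqref{1.3} and \eqref{4.3}, the function $h=l+1$ vanishes on the edge $E=[B,A+B]$ and is positive on the rest of $\Pi$. By Lemma~\ref{l6}, the lattice points with $h=1$ are $A$ and the points
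$$
p_k=(i,j,0)=ke_1-jA\qquad(k=i+aj,\ 0\le k\le ab-1).
$$
The form $i+aj$ is constant in the direction of $E$. It has the value $k$ at $p_k$ and the value $0$ at $A$. Thus each $p_k$ with $k>0$ is the only lattice point of $\Pi$ on its line parallel to $E$. Now apply Theorem~\ref{t2} with $u=B$, $v=A+B$, $d=e_1$ and $t_k=-j$.
\end{proof}

\begin{theorem}\label{t8}
If $a,b,c\ge3$, then $\Pi(a,b,c)$ has no regular unimodular triangulation.
\end{theorem}

\begin{remark}
The sequence \eqref{4.5} reads a face of $K$ row by row. One step along the second axis thus counts as $a$ steps along the first. This forces $\omega$ to bend more on the second axis than on the first, and the three axes stand in a cycle.
\end{remark}

\begin{proof}
Suppose that $\omega$ induces a unimodular triangulation, and put
$$
D_r=\omega(0)-2\omega(e_r)+\omega(2e_r)\qquad(r=1,2,3).
$$
All these points lie in $K$ because $a,b,c\ge3$. By \eqref{4.5},
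$$
D_1=f(0)-2f(1)+f(2),\qquad D_2=f(0)-2f(a)+f(2a).
$$
Summation by parts gives
\begin{equation}\label{4.6}
D_2=\sum_{k=1}^{2a-1}\min(k,2a-k)\bigl(f(k-1)-2f(k)+f(k+1)\bigr).
\end{equation}
Since $2a\le ab-1$, every term is positive by Lemma~\ref{l7}. The term $k=1$ is $D_1$. Hence $D_2>D_1$. Applying \eqref{4.1} twice, we obtain
$$
D_1<D_2<D_3<D_1,
$$
which is impossible.
\end{proof}

\section{Volume Seven}\label{s5}

When $a=b=c=2$, the box $K$ is the unit cube, and the points $2e_r$ are no longer available. Here we use six edges of $\Pi$ instead of three. Adding inequalities around an orbit is the classical way to detect nonregularity (cf.\ the ``mother of all examples'' in \cite{DRS}).

\begin{theorem}\label{t9}
The parallelepiped $\Pi(2,2,2)$, of volume $7$, has no regular unimodular triangulation.
\end{theorem}

\begin{proof}
Suppose that $\omega$ induces one. The case $k=2$ of Lemma~\ref{l7}, together with its images under \eqref{4.1}, asserts that
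\begin{align*}
\omega(e_1)+\omega(e_1+e_2)+\omega(B)&>2\omega(e_2)+\omega(A+B),\\
\omega(e_2)+\omega(e_2+e_3)+\omega(C)&>2\omega(e_3)+\omega(B+C),\\
\omega(e_3)+\omega(e_3+e_1)+\omega(A)&>2\omega(e_1)+\omega(C+A).
\end{align*}
Let $X=\{e_1+e_2,\,e_2+e_3,\,e_3+e_1,\,A,\,B,\,C\}$. Since $\iota(w)=(1,1,1)-w$, the sum of the three inequalities is
\begin{equation}\label{5.1}
\sum_{w\in X}\omega(w)>\sum_{w\in X}\omega(\iota(w)).
\end{equation}
But $\omega\circ\iota$ also induces a unimodular triangulation, and for these heights \eqref{5.1} is the reverse inequality.
\end{proof}

\section{Nonregular Triangulations}\label{s6}

We now show that only regularity fails. We first cut $\Pi$ into thirteen simple pieces. We then show that $K$ can accommodate whatever triangulations the other twelve pieces impose on its faces. Write $\alpha=a-1$, $\beta=b-1$, $\gamma=c-1$, and let
\begin{gather*}
Q=[0,\alpha]\times[0,\beta]\times\{0\},\qquad E=[B,A+B],\\
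R=\conv(Q\cup E),\qquad G=\conv(0,\ \alpha e_1,\ A,\ A+B).
\end{gather*}
By means of \eqref{4.1} and \eqref{4.2}, $R$ yields six \emph{roofs}, one on each facet of $K$. Similarly $G$ yields six \emph{wedges}, one on each edge of $K$ that contains a pole.

\begin{lemma}\label{l10}
The box, the six roofs and the six wedges are the cells of a subdivision of $\Pi$.
\end{lemma}

\begin{proof}
Give height $0$ to the lattice points of $K$ and height $1$ to the outer vertices. Each of the affine functions
$$
0,\qquad -l,\qquad -j-bl
$$
is at most $0$ on $K$, with equality on $K$, on $Q$, and on $[0,\alpha e_1]$ respectively. At the outer vertices the last two have the following values:
$$
\begin{array}{c|cccccc}
&A&B&C&A+B&B+C&C+A\\ \hline
-l&0&1&-c&1&1-c&-c\\
-j-bl&1&0&-bc&1&-bc&1-bc
\end{array}
$$
So $K$, $R$ and $G$ are cells of the subdivision induced by these heights. By \eqref{4.1} and \eqref{4.2}, so are all the roofs and wedges.

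To see that there are no further cells, we add the volumes. The section of $R$ at $l=-t$ is $(1-t)Q+tE$, whose area is
$$
(1-t)^2\alpha\beta+t(1-t)(a\beta+\alpha).
$$
Integration gives $\Vol R=3\alpha\beta+\alpha+\beta$. Also $\Vol G=\alpha|\det(e_1,A,B)|=\alpha$. The thirteen cells therefore have total
\begin{align*}
6\alpha\beta\gamma+6(\alpha\beta+\beta\gamma+\gamma\alpha)+6(\alpha+\beta+\gamma)&=6(abc-1)\\
&=\Vol\Pi.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{l11}
If $\alpha,\beta,\gamma\ge2$, then every full triangulation of the six facets of $K$ extends to a unimodular triangulation of $K$.
\end{lemma}

\begin{proof}
Let $K'=[1,\alpha-1]\times[1,\beta-1]\times[1,\gamma-1]$; this box may have dimension less than $3$. Give $K'$ the usual unimodular triangulation, in which each unit cube is divided according to the order of the coordinates.

The $\ell^\infty$-distance from $K'$ is a convex piecewise affine function on $K$. Its domains of linearity are $K'$ (if this is three-dimensional) and six polytopes $\conv(F\cup F')$, where $F$ is a facet of $K$ and $F'$ is the face of $K'$ in the adjacent lattice plane. Subdivide each of the six by the heights
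$$
i+j+l\ \text{ on }\partial K,\qquad 0\ \text{ on }K'.
$$
These subdivisions agree on common faces, because they come from the same heights. No face of $K$ or $K'$ is divided.

We may take $F=Q$ as typical. Consider a cell whose affine function has coefficients $s$ and $t$ in $i$ and $j$. This cell is $\conv(H\cup H')$, where $H$ is the face of $F$ minimizing $(1-s)i+(1-t)j$, and $H'$ is the face of $F'$ maximizing $si+tj$. The direction $e_1$ is parallel to $H$ only if $s=1$, and it is parallel to $H'$ only if $s=0$. The same holds for $e_2$ and $t$. Since the cell is three-dimensional, each of $e_1,e_2$ is parallel to exactly one of $H,H'$.

Thus every cell outside $K'$ is the join of a face of $K$ and a face of $K'$. Triangulate it by joining the simplices of $H$ to the simplices of $H'$. This rule is compatible with passage to faces, so we obtain a triangulation of $K$. The faces $H$ and $H'$ lie in adjacent lattice planes and span complementary coordinate directions. Hence each new tetrahedron has $\Vol=1$.
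\end{proof}

\begin{theorem}\label{t12}
If $a,b,c\ge3$, or if $a=b=c=2$, then $\Pi(a,b,c)$ has a unimodular triangulation.
\end{theorem}

\begin{proof}
We refine the subdivision of Lemma~\ref{l10}. The lattice points on $[0,\alpha e_1]$ divide $G$ into $\alpha$ tetrahedra with $\Vol=1$. The form $\kappa=i+aj$ takes the values $0,1,\ldots,ab-1$ on $Q$, so Lemma~\ref{l3} provides a unimodular triangulation of $R$. The other roofs and wedges are treated in the same way.

The segment $E$ is not parallel to any side of $Q$. So each facet of $R$ other than $Q$ is a triangle whose lattice points consist of one vertex and the lattice points of the opposite side. The facets of $G$ are also of this form. Such a triangle has only one full triangulation. Consequently the twelve pieces fit together, and it remains to extend to $K$ the triangulations that the roofs induce on its facets.

If $a,b,c\ge3$, this is Lemma~\ref{l11}.

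If $a=b=c=2$, then $\conv(E\cup\{e_1,e_2\})$ is a cell of the subdivision in Lemma~\ref{l3}, since $\kappa(e_1)=1$ and $\kappa(e_2)=2$. So $Q$ receives the diagonal $[e_1,e_2]$. By symmetry, each facet of the unit cube receives the diagonal that avoids the poles. Cut off the corner tetrahedron at each pole, and divide the remaining octahedron into four tetrahedra around one of its diagonals. This yields six lattice tetrahedra, and they are unimodular because $\Vol K=6$.
\end{proof}

As an example, $\Pi(2,2,2)$ has $14$ lattice points and $\Vol=42$. Our triangulation has $6$ tetrahedra in the cube, $5$ in each roof and $1$ in each wedge.

\begin{proof}[Proof of the Main Theorem]
In view of Theorems~\ref{t4}, \ref{t8}, \ref{t9} and~\ref{t12} and Corollary~\ref{c5}, only the widths and the density remain.

The width of $\Pi(m,m,m)$ is the minimum of
\begin{equation}\label{6.1}
|mx-y|+|my-z|+|mz-x|
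\end{equation}
over nonzero $(x,y,z)\in\Z^3$. A unit vector gives $m+1$. For any other vector, \eqref{6.1} is at least $(m-1)(|x|+|y|+|z|)\ge2(m-1)$. So the width is $m+1$ when $m\ge3$. When $m=2$, the width is at most $3$, and it exceeds $2$ by Theorems~\ref{t4} and~\ref{t9}.

Finally, if $N+1$ has at least six prime factors, counted with multiplicity, then $N=abc-1$ with $a,b,c\ge3$. Such $N$ have density one \cite[Sec.~22.11]{HW}.
\end{proof}

\begin{corollary}\label{c13}
In every dimension $d\ge3$, there are l
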